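\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pb}{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ia}{\mathfrak a}
\newcommand{\ib}{\mathfrak b}
\newcommand{\ic}{\mathfrak c}
\newcommand{\idd}{\mathfrak d}
\newcommand{\jac}{\mathfrak j}
\newcommand{\Mus}{Musta\c{t}\u{a}}

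\title{Higher dimensional jets and the Tsen--Lang inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In characteristic zero, a local complete intersection has rational singularities exactly when all its jet schemes are irreducible. \Mus{} raised the question of what happens for jets in $r$ variables, that is, for the schemes $J_A(X)$ of maps $\Spec A \to X$ with $A$ a finite local algebra of embedding dimension at most $r$. The test case is that of cones.

We solve it for very general cones, for every $r\geq 2$ and in every characteristic. If $X \subset \Aff^N$ is cut out by very general forms of degrees $d_1, \dots, d_c\geq 2$, then all the $J_A(X)$ are irreducible if and only if $d_1^r + \dots + d_c^r \leq N$. We also prove irreducibility for the cone over any smooth hypersurface of degree $d$ prime to the characteristic, as soon as $N > r!\,(d^r + r)$. Finally, we show that the smallest dimension of a singular variety whose jet schemes in $r$ variables are all irreducible is $2^r - 1$.
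\end{abstract}

\section*{Introduction}

\subsection*{Context}
To a variety $X$ and a finite local algebra $A$ one associates the scheme $J_A(X)$ of maps $\Spec A \to X$. For $A = k[t]/(t^{m+1})$ this is the usual jet scheme $J_m(X)$. When $X$ is smooth, $J_A(X)$ is a tower of affine bundles over $X$. When $X$ is singular, the jets based at singular points may form additional components.

In one variable and in characteristic zero, these components are well understood. \Mus{} proved in \cite{mus01} that a local complete intersection variety has rational singularities if and only if all the $J_m(X)$ are irreducible. Ein and \Mus{} proved in \cite{em} that a normal one is log canonical if and only if they are all of pure dimension. For the cone in $\Aff^N$ over a smooth hypersurface of degree $d$, the two conditions read $d < N$ and $d \leq N$.

The proofs rest on lifting arcs to a resolution of singularities. A map from a disc of dimension $r \geq 2$ does not lift in general, and much less is known about such maps. \Mus's ICM address \cite{mus14} ends with the problem of deciding when jet schemes in several variables are irreducible, or of pure dimension. For a cone as above, counting equations shows that $d^r \leq N$ is necessary, and the question is whether this condition is sufficient. The same inequality separates the two sides of the Tsen--Lang theorem for function fields in $r$ variables \cite{lang}. It also governs the sign of the $r$-th Chern character of a hypersurface, which for $r=2$ leads to the higher Fano manifolds of de Jong and Starr \cite{djs}.

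The closest earlier result that we know of is due to Ishii, Sannai and Watanabe \cite{isw}. They proved by reduction to positive characteristic that, for a very general form with $d^2 \leq N$, all the $J_m(X)$ have rational singularities. Through \Mus's theorem, this settles the case of hypersurfaces and of the algebras $k[t_1,t_2]/(t_1^a,t_2^b)$ in characteristic zero.

\subsection*{In this paper}
We write $\Art_r$ for the class of finite local $k$-algebras whose maximal ideal is generated by $r$ elements. Our first result says that, for very general cones, counting equations gives the only obstruction.

\begin{thmintro}[see Theorem \ref{general}]\label{intro-general}
Let $r \geq 2$ and $N\geq c+2$. Let $X \subset \Aff^N$ be cut out by very general forms of degrees $d_1, \dots, d_c \geq 2$. If
\[
d_1^r + \dots + d_c^r \leq N
\]
then $J_A(X)$ is a reduced and irreducible complete intersection for every $A \in \Art_r$. If the inequality fails, then one of those schemes is not of pure dimension.

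In characteristic zero, the inequality holds if and only if $J_A(X)$ has rational singularities for every $A \in \Art_{r-1}$.
\end{thmintro}

The proof is a sequence of degenerations. We specialise $A$ to a monomial algebra, and each form of degree $d$ to a sum of $d^{r-1}$ monomials in disjoint variables. The monomials are indexed by the classes of $\Z^{r-1}$ modulo $d$. A quadratic weight then assigns each equation of $J_A(X)$ to one of them, according to the class of its exponent. What remains is a product of ordinary jet schemes of normal crossing divisors.

Our second result needs no genericity.

\begin{thmintro}[see Corollary \ref{everyform}]\label{intro-every}
Let $X \subset \Aff^N$ be defined by a form of degree $d \geq 2$, with $d$ invertible in $k$. If the singular locus of $X$ has codimension greater than $r!\,(d^r + r)$ in $\Aff^N$, then $J_A(X)$ is a reduced and irreducible complete intersection for every $A \in \Art_r$.
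\end{thmintro}

For fixed $r$, this bound is optimal up to a constant factor. Already for $r = 2$ it shows that in characteristic zero the cone over \emph{any} smooth hypersurface with $N > 2d^2 + 4$ has jet schemes with rational singularities. The proof replaces the order of vanishing of an arc by the integral closure of the ideal generated by the coordinates of a jet. Both the codimension this imposes and the failure of the equations to be transversal are controlled by one multiplicity. The argument applies to arbitrary isolated complete intersection singularities (Theorem \ref{isolated}).

Our last result determines how many variables jets need in order to see every singularity.

\begin{thmintro}[see Corollary \ref{detect}]\label{intro-detect}
Let $r \geq 2$. A variety $X$ of dimension $n < 2^r - 1$ is smooth if and only if $J_A(X)$ is irreducible for every $A \in \Art_r$. In every dimension $n \geq 2^r - 1$, there is a singular variety for which all those schemes are irreducible.
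\end{thmintro}

\subsection*{Perspectives:}
For $d \geq 3$ and $r\geq 2$, we do not decide whether the exact bound $d^r \leq N$ suffices for every smooth hypersurface. We come back to this in Section \ref{sec-persp}.

\subsection*{Techniques and conventions:}
The field $k$ is algebraically closed, of any characteristic unless stated otherwise. A variety is an integral separated $k$-scheme of finite type. We write $\ell(V)$ for the dimension of a vector space $V$, and $\mm_A$ for the maximal ideal of $A$. The words \emph{very general} mean outside a countable union of proper closed subsets. Whenever we use them, $k$ is assumed uncountable.

Selecting one monomial in each equation of a jet scheme, with disjoint supports, is the method of \cite{isw} for jets in one variable. Gr\"obner degenerations of arc spaces favouring balanced monomials appear in \cite{bms}. The jet schemes of normal crossing divisors are described in \cite{gs}. The proof of Theorem \ref{intro-every} relies on Lech's inequality \cite{lech}.

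\subsection*{Outline:}
After some preliminaries, Section \ref{sec-excess} produces components of excess dimension. Section \ref{sec-general} contains the proofs of Theorems \ref{intro-general} and \ref{intro-detect}. Section \ref{sec-every} contains that of Theorem \ref{intro-every} and is independent of the two sections before it.

\setcounter{section}{-1}
\section{Preliminaries}

\subsection{Jet schemes}

\begin{df}
Let $X$ be a $k$-scheme of finite type and let $A \in \Art_r$. The scheme $J_A(X)$ represents the functor $B \mapsto X(B \otimes_k A)$. We denote by $\pi \colon J_A(X) \to X$ the map induced by $A \to k$.
\end{df}

The definition gives $J_{A'}(J_A(X)) \simeq J_{A \otimes A'}(X)$. In particular, the iterated jet scheme $J_{m_1} \cdots J_{m_r}(X)$ is $J_A(X)$ for $A = k[t_1, \dots, t_r]/(t_1^{m_1+1}, \dots, t_r^{m_r+1})$.

Suppose that $X \subset \Aff^N$ is cut out by $f = (f_1, \dots, f_c)$. Then $J_A(X)$ is the subscheme of the vector space $A^N$ given by the $c\,\ell(A)$ scalar equations $f(x) = 0$. If $f(0)=0$, we denote the fibre of $\pi$ over the origin by
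\[
V_A(f) = \{ x \in (\mm_A)^{\oplus N} \mid f(x) = 0 \}.
\]

The next lemma is the usual criterion from \cite{mus01}, stated for any $A$.

\begin{lem}\label{criterion}
Let $X$ be a variety of dimension $n$ and let $A \in \Art_r$.
\begin{enumerate}
\item If $\dim J_A(X) > n\ell(A)$, then $J_A(X)$ is not of pure dimension.
\item Assume that $X \subset \Aff^N$ is cut out by $N - n$ equations and that $\dim \pi^{-1}(X_{\mathrm{sing}}) < n \ell(A)$. Then $J_A(X)$ is an integral complete intersection of dimension $n\ell(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
A composition series of $A$ exhibits $\pi^{-1}(X_{\mathrm{sm}})$ as a tower of $\ell(A) - 1$ torsors under vector bundles of rank $n$ over $X_{\mathrm{sm}}$. This open subscheme is therefore smooth and irreducible of dimension $n\ell(A)$, which gives \emph{(i)}.

In \emph{(ii)}, the number of equations forces every component of $J_A(X)$ to have dimension at least $n\ell(A)$. No component can then lie over $X_{\mathrm{sing}}$. Hence $J_A(X)$ is an irreducible complete intersection. Being Cohen--Macaulay and generically smooth, it is reduced.
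\end{proof}

\subsection{Two ways of bounding a dimension}

\begin{lem}\label{cones}
Let $T$ be a variety. Let $Z \subset T \times \Aff^M$ be cut out by polynomials that are homogeneous of positive degree in the coordinates of $\Aff^M$. Then $\tau \mapsto \dim Z_\tau$ is upper semicontinuous on $T$. In particular, if $T = \Aff^1$ and $Z_\tau \simeq Z_1$ for all $\tau \in k^{\times}$, then $\dim Z_1 \leq \dim Z_0$.
\end{lem}

\begin{proof}
Every component of the cone $Z_\tau$ contains the origin, so $\dim Z_\tau$ is the local dimension of the fibre at $(\tau, 0)$. This is upper semicontinuous by Chevalley's theorem \cite[13.1.3]{ega}.
\end{proof}

\begin{lem}\label{trdeg}
Let $K \subset K'$ be fields, let $Y$ be a $K$-scheme of finite type and let $y \in Y(K')$. Let $K(y) \subset K'$ be the residue field of the image of $y$. Then $\trdeg_K K(y) \leq \dim_{K'} T_y (Y_{K'})$.
\end{lem}

\begin{proof}
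The vector space $\Omega^1_{K(y)/K}$ has dimension at least $\trdeg_K K(y)$, and it is a quotient of $\Omega^1_{Y/K} \otimes K(y)$.
\end{proof}

\subsection{Multiplicities}

Let $R$ be a power series ring in $r\geq 1$ variables over an infinite field, with maximal ideal $\mm$. For an $\mm$-primary ideal $\ia$, we denote by $\overline{\ia}$ its integral closure and by $e(\ia)$ its Hilbert--Samuel multiplicity. The first two statements below can be found in \cite[Chapters 8 and 11]{hs}. The third one is due to Lech \cite{lech}.

\begin{thm}\label{mult}
Let $\ia$ and $\idd$ be $\mm$-primary ideals of $R$.
\begin{enumerate}
\item If $\ia^j \subset \overline{\idd}$ for some $j\geq 1$, then $e(\idd) \leq j^r e(\ia)$.
\item There is an ideal $\ib \subset \ia$, generated by a regular sequence of length $r$, such that $\overline{\ib} = \overline{\ia}$. It satisfies $\ell(R/\ia) \leq \ell(R/\ib) = e(\ia)$.
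\item We have $e(\ia) = e(\overline{\ia}) \leq r!\, \ell(R/\overline{\ia})$.
\end{enumerate}
\end{thm}

\section{Components of excess dimension}\label{sec-excess}

This section deals with necessary conditions. Both come from jets vanishing to a high order, as in the count discussed in \cite{mus14}. We set $\mm = (t_1, \dots, t_r) \subset k[t_1, \dots, t_r]$ and
\[
\lambda(a) = \ell\left(k[t_1, \dots, t_r]/\mm^a\right) = \binom{a + r - 1}{r}.
\]
Thus $\lambda(a) \sim a^r/r!$ when $a$ goes to infinity.

\begin{prop}\label{necessary}
Let $X \subset \Aff^N$ be a variety of dimension $N - c$, cut out by forms of degrees $d_1, \dots, d_c$ with $\sum d_i^r > N$. There is an integer $b$ with the following property: for every $\mm$-primary ideal $I \subset \mm^b$, the scheme $J_A(X)$ with $A = k[t_1, \dots, t_r]/I$ is not of pure dimension.
\end{prop}

\begin{proof}
Choose $a$ such that $\sum \lambda(d_i a) > N \lambda(a)$, and let $b = a \max d_i$. The forms define a map of affine spaces $(\mm_A^a)^{\oplus N} \to \bigoplus_i \mm_A^{d_i a}$ sending $0$ to $0$. Its zero fibre lies in $J_A(X)$ and has dimension at least
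\[
N\big(\ell(A) - \lambda(a)\big) - \sum_i \big(\ell(A) - \lambda(d_i a)\big) > (N - c)\,\ell(A).
\]
We conclude with Lemma \ref{criterion}.
\end{proof}

\begin{prop}\label{singular}
Let $X$ be a singular variety of dimension $n < 2^r - 1$. For $a$ large enough and $A = k[t_1, \dots, t_r]/\mm^{2a}$, the scheme $J_A(X)$ is not of pure dimension.
\end{prop}

\begin{proof}
Let $p$ be a singular closed point and let $N \geq n + 1$ be its embedding dimension. The completed local ring at $p$ is a quotient of $k[\![x_1, \dots, x_N]\!]$ by an ideal contained in the square of the maximal ideal. Since $\mm_A^a$ has square zero, every element of $(\mm_A^a)^{\oplus N}$ defines a jet based at $p$. It follows that
\[
\dim J_A(X) - n \ell(A) \geq (n+1)\big(\lambda(2a) - \lambda(a)\big) - n\lambda(2a) = \lambda(2a) - (n+1)\lambda(a).
\]
This is positive for large $a$, because $2^r > n+1$.
\end{proof}

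\section{Jets of a very general cone}\label{sec-general}

Here is the complete form of Theorem \ref{intro-general}.

\begin{thm}\label{general}
Let $r \geq 2$, $c\geq 1$ and $N \geq c + 2$. Let $X \subset \Aff^N$ be cut out by very general forms of degrees $d_1, \dots, d_c \geq 2$. The following are equivalent.
\begin{enumerate}
\item We have $\sum d_i^r \leq N$.
\item For every $A \in \Art_r$, the scheme $J_A(X)$ is an integral complete intersection.
\item Every iterated jet scheme $J_{m_1} \cdots J_{m_r}(X)$ is of pure dimension.
\end{enumerate}
In characteristic zero, they are also equivalent to
\begin{enumerate}[start=4]
\item For every $A \in \Art_{r-1}$, the scheme $J_A(X)$ has rational singularities.
\end{enumerate}
\end{thm}

Its proof comes after two degenerations, the first one of the algebra and the second one of the equations.

\subsection{Monomial algebras}

\begin{df}
An algebra in $\Art_r$ is monomial if it is the quotient of $k[t_1, \dots, t_r]$ by a monomial ideal. Its staircase is the finite set $\Lambda \subset \N^r$ of exponents of the monomials outside that ideal.
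\end{df}

A staircase contains $0$ and is stable under decreasing any coordinate. There are only countably many of them.

\begin{lem}\label{monomial}
For every $A \in \Art_r$ there is a monomial algebra $A_0 \in \Art_r$ with $\ell(A_0) = \ell(A)$, such that $\dim V_A(f) \leq \dim V_{A_0}(f)$ for every tuple $f$ of forms of positive degrees.
\end{lem}

\begin{proof}
Write $A = k[t_1, \dots, t_r]/I$ with $I$ an $\mm$-primary ideal. Let $A_0$ be the quotient by an initial ideal of $I$, and let $\Lambda$ be its staircase. The Gr\"obner degeneration \cite[15.16 and 15.17]{eis} is a $k[\tau]$-algebra, free on the monomials with exponents in $\Lambda$. Its fibre at $0$ is $A_0$, and its other fibres are obtained from $A$ by rescaling the $t_i$. In each fibre $A_\tau$ the $t_i$ are nilpotent, so the non-constant basis monomials span the maximal ideal. The schemes $V_{A_\tau}(f)$ thus form a family of cones over $\Aff^1$, and Lemma \ref{cones} applies.
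\end{proof}

\subsection{A sum of monomials}

\begin{df}
Let $d \geq 2$ and let $P = \{0, \dots, d-1\}^{r-1}$. We denote by $g_d$ the following form of degree $d$ in the $d^r$ variables $x_{\rho, j}$, where $\rho \in P$ and $1 \leq j \leq d$:
\[
g_d = \sum_{\rho \in P} x_{\rho,1}\, x_{\rho,2} \cdots x_{\rho,d}.
\]
\end{df}

\begin{prop}\label{key}
For every monomial algebra $A \in \Art_r$ we have
\[
\dim V_A(g_d) \leq (d^r - 1)\,\ell(A) - (d^{r-1} - 1).
\]
\end{prop}

\begin{rmq}
Take $r = d = 2$, so that $g_2 = xy + zw$. Expand each coordinate in powers of $t_1$, as in $x = \sum x_\beta t_1^\beta$, with coefficients depending on $t_2$. The degeneration below keeps only the term $x_\gamma y_\gamma$ in the coefficient of $t_1^{2\gamma}$, and only the term $z_{\gamma+1} w_\gamma$ in that of $t_1^{2\gamma+1}$. No coefficient is used twice, and $z_0$ is not used at all.
\end{rmq}

\begin{proof}[Proof (of Proposition \ref{key})]
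We single out the last variable $u = t_r$ and write monomials as $t^\alpha u^m$, with $\alpha \in \N^{r-1}$ and $m \in \N$. Let $\Lambda$ be the staircase of $A$. A point of $A^{d^r}$ is a family
\[
x_{\rho,j} = \sum_{(\beta,b) \in \Lambda} x_{\rho,j,\beta,b}\; t^\beta u^b.
\]
For $(\alpha, m) \in \Lambda$, the coefficient of $t^\alpha u^m$ in $g_d(x)$ is
\[
G_{\alpha,m} = \sum_{\rho \in P} \ \sum_{\substack{\beta_1 + \dots + \beta_d = \alpha \\ b_1 + \dots + b_d = m}} \ \prod_{j=1}^d x_{\rho,j,\beta_j,b_j}.
\]
The inner sum runs over all decompositions in $\N^{r-1} \times \N$, since each $(\beta_j, b_j)$ automatically belongs to $\Lambda$.

\smallskip\noindent\emph{The weight.}
Set $\varepsilon_{\rho,1} = \rho$ and $\varepsilon_{\rho,j} = 0$ for $j \geq 2$. We define the \emph{position} of the coordinate $x_{\rho,j,\beta,b}$ as
\[
\eta = d(\beta - \varepsilon_{\rho,j}) + \rho \ \in \Z^{r-1},
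\]
and its \emph{weight} as the square $|\eta|^2$ of the Euclidean norm. Consider a monomial of $G_{\alpha,m}$ and let $\eta_1, \dots, \eta_d$ be the positions of its factors. Their sum is $d(\alpha - \rho) + d\rho = d\alpha$. The weight of the monomial is therefore
\[
\sum_j |\eta_j|^2 = d\,|\alpha|^2 + \sum_j |\eta_j - \alpha|^2.
\]
It is at least $d|\alpha|^2$, with equality if and only if every factor has position $\alpha$. There is a unique way to write $\alpha = d\gamma + \sigma$ with $\gamma \in \N^{r-1}$ and $\sigma \in P$. Since $\eta_j \equiv \rho$ modulo $d$, equality holds exactly when $\rho = \sigma$ and $\beta_j = \gamma + \varepsilon_{\sigma,j}$ for all $j$. Those $\beta_j$ do lie in $\N^{r-1}$ and add up to $\alpha$. The part of lowest weight of $G_{\alpha,m}$ is thus
\[
G^0_{\alpha,m} = \sum_{b_1 + \dots + b_d = m} \ \prod_{j=1}^d x_{\sigma,\, j,\, \gamma + \varepsilon_{\sigma,j},\, b_j}.
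\]

\smallskip\noindent\emph{The degeneration.}
Let $G^\tau_{\alpha,m}$ be obtained from $G_{\alpha,m}$ by multiplying each coordinate of weight $w$ by $\tau^w$, and then dividing by $\tau^{d|\alpha|^2}$. It is polynomial in $\tau$ and equals $G^0_{\alpha,m}$ at $\tau = 0$. Let $Z_\tau \subset A^{d^r}$ be defined by
\[
G^\tau_{\alpha,m} = 0 \ \text{ for } (\alpha,m) \in \Lambda
\qquad \text{and} \qquad
x_{\rho,1,0,0} = 0 \ \text{ for } \rho \in P \smallsetminus \{0\}.
\]
We have $V_A(g_d) \subset Z_1$, and $Z_\tau \simeq Z_1$ for $\tau \neq 0$. By Lemma \ref{cones}, it is enough to show that $Z_0$ has codimension $\ell(A) + d^{r-1} - 1$.

\smallskip\noindent\emph{The special fibre.}
Fix $\alpha = d\gamma + \sigma$ with $(\alpha, 0) \in \Lambda$. The integers $m$ such that $(\alpha,m) \in \Lambda$ form an interval $0 \leq m < m_\alpha$. The corresponding equations $G^0_{\alpha,m} = 0$ say that
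\[
y_1 \cdots y_d \equiv 0 \pmod{u^{m_\alpha}}, \qquad \text{where } y_j = \sum_{b < m_\alpha} x_{\sigma,\, j,\, \gamma + \varepsilon_{\sigma,j},\, b}\; u^b.
\]
This holds if and only if there are $o_1, \dots, o_d\in\N$ with sum $m_\alpha$ such that $u^{o_j}$ divides $y_j$ for all $j$. So these equations define a union of coordinate subspaces of codimension $m_\alpha$.

They only involve coordinates of position $\alpha$. Different values of $\alpha$ therefore involve disjoint sets of coordinates, and all the $G^0_{\alpha,m}$ together cut out a subset of codimension $\sum_\alpha m_\alpha = \ell(A)$. Finally, for $\rho \neq 0$, the position $(1-d)\rho$ of $x_{\rho,1,0,0}$ has a negative entry. This coordinate appears in no $G^0_{\alpha,m}$. The remaining equations of $Z_0$ thus add $d^{r-1} - 1$ to the codimension.
\end{proof}

\subsection{From the special forms to very general ones}

\begin{cor}\label{fibre}
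Let $r\geq 2$ and $d_1, \dots, d_c \geq 2$, with $\sum d_i^r \leq N$. Set
\[
\delta = N - \sum_i d_i^r + \sum_i (d_i^{r-1} - 1) \ \geq 1.
\]
If $f$ is a very general tuple of forms of degrees $d_1, \dots, d_c$ in $N$ variables, then for every $A \in \Art_r$ we have
\[
\dim V_A(f) \leq (N - c)\,\ell(A) - \delta.
\]
\end{cor}

\begin{proof}
Let $g = (g_{d_1}, \dots, g_{d_c})$, where the forms are written in disjoint sets of variables. This leaves $N' = N - \sum d_i^r$ variables unused, and
\[
V_A(g) = V_A(g_{d_1}) \times \dots \times V_A(g_{d_c}) \times (\mm_A)^{\oplus N'}.
\]
For a monomial algebra $A$, Proposition \ref{key} shows that $g$ satisfies the required bound. By Lemma \ref{cones}, so does every $f$ in a dense open subset $U_A$ of the space of tuples of forms. If $f$ lies in all of those countably many $U_A$, then Lemma \ref{monomial} extends the bound to every algebra in $\Art_r$.
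\end{proof}

\begin{proof}[Proof (of Theorem \ref{general})]
By Bertini's theorem, $X$ is the cone over a smooth complete intersection of positive dimension. It is a variety of dimension $N - c$, singular only at the origin.

Corollary \ref{fibre} and Lemma \ref{criterion} show that \emph{(i)} implies \emph{(ii)}. Condition \emph{(iii)} is a consequence of \emph{(ii)}. Proposition \ref{necessary}, applied to $I = (t_1^b, \dots, t_r^b)$, shows that \emph{(iii)} implies \emph{(i)}.

Assume now that $k$ has characteristic zero. We use the main theorem of \cite{mus01}: a local complete intersection variety $Y$ has rational singularities if and only if $J_m(Y)$ is irreducible for all $m$. Let $A \in \Art_{r-1}$ and $Y = J_A(X)$. Under \emph{(ii)}, the scheme $Y$ is a complete intersection variety and $J_m(Y) = J_{A[u]/(u^{m+1})}(X)$ is irreducible. This gives \emph{(iv)}.

Conversely, under \emph{(iv)} the cone $Y$ is normal and connected, hence integral. Its dimension is then that of $\pi^{-1}(X_{\mathrm{sm}})$, so $Y$ is a complete intersection. Its jet schemes are therefore irreducible, which gives \emph{(iii)}.
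\end{proof}

\begin{rmq}
Under the conditions of Theorem \ref{general}, the singular locus of $J_A(X)$ has codimension at least $\delta$. By Serre's criterion, $J_A(X)$ is normal as soon as $\delta \geq 2$. The only case where $\delta = 1$ is that of a quadric in $\Aff^4$ with $r = 2$. It is a true exception: for $A = k[t_1,t_2]/\mm^2$, the scheme $J_A(X)$ has dimension $9$ and is singular along the fibre $\Aff^8$ over the origin.
\end{rmq}

\subsection{Detecting smoothness}

\begin{cor}\label{detect}
Let $r \geq 2$. There exists a singular variety $X$ of dimension $n$ such that $J_A(X)$ is irreducible for all $A \in \Art_r$ if and only if $n \geq 2^r - 1$.
\end{cor}

\begin{proof}
The condition is necessary by Proposition \ref{singular}. Assume it holds, and let $X \subset \Aff^{n+1}$ be the cone over a smooth quadric, with equation $q$. Over an algebraically closed field, all smooth quadrics of a given dimension are projectively equivalent. After extending $k$ to an uncountable algebraically closed field, Corollary \ref{fibre} thus gives $\dim V_A(q) < n\ell(A)$. Dimensions do not change under field extension, and Lemma \ref{criterion} concludes.
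\end{proof}

\section{Jets of an arbitrary cone}\label{sec-every}

We now drop the genericity assumption. In this section $r \geq 1$, and $\nn$ is the maximal ideal of the local ring $\mathcal O$ of $\Aff^N$ at the origin.

\subsection{Isolated singularities}

\begin{df}
Let $f = (f_1, \dots, f_c)$ be polynomials vanishing at the origin. An integer $\theta \geq 1$ is a Jacobian exponent for $f$ if $\nn^\theta$ is contained in the integral closure of the ideal of $\mathcal O$ generated by the $f_i$ and by the $c \times c$ minors of the Jacobian matrix $Df$.
\end{df}

Such an exponent exists whenever $f$ defines an isolated complete intersection singularity.

\begin{thm}\label{isolated}
Let $\theta$ be a Jacobian exponent for $f = (f_1, \dots, f_c)$, and assume that
\[
N > r!\, \big( c\,(\theta + 1)^r + r \big).
\]
Then $\dim V_A(f) < (N - c)\,\ell(A)$ for every $A \in \Art_r$. If moreover $f$ defines a variety $X$ of dimension $N-c$, smooth outside the origin, then $J_A(X)$ is an integral complete intersection.
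\end{thm}

\begin{proof}
The second statement follows from the first one and from Lemma \ref{criterion}. Let $Z$ be an irreducible component of $V_A(f)$, with its reduced structure. Let $K$ be an algebraic closure of its function field, and let $x \in V_A(f)(K)$ be the generic point of $Z$. We have to bound $\dim Z = \trdeg_k k(x)$.

Write $A \otimes_k K = R/I$, with $R = K[\![t_1, \dots, t_r]\!]$ and $I$ extended from $k[\![t_1, \dots, t_r]\!]$. From now on $\ell$ denotes dimension over $K$, and we put $\ell_0 = \ell(R/I)$. Let $\ia \subset R$ be the preimage of the ideal generated by the coordinates $x_1, \dots, x_N$ of $x$. It is primary to the maximal ideal. We set
\[
\ic = \overline{\ia} \qquad \text{and} \qquad e = e(\ia) \geq 1.
\]
The proof goes through three assertions.
\begin{enumerate}[label=(\alph*)]
\item The subspace $\ic/I \subset A \otimes_k K$ is defined over a subfield $L\subset K$ with $\trdeg_k L \leq re$.
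\item The image of $Df(x) \colon (\ic/I)^{\oplus N} \to (R/I)^{\oplus c}$ has codimension at most $c(\theta+1)^r e$.
\item We have $\trdeg_L L(x) \leq (N - c)\ell_0 - Ne/r! + c(\theta+1)^r e$.
\end{enumerate}

For (a), choose $\ib \subset \ia$ as in Theorem \ref{mult} \emph{(ii)}. It defines a $K$-point of the Hilbert scheme of $e$ points in $\Aff^r_k$. The tangent space at that point is $\operatorname{Hom}_R(\ib/\ib^2, R/\ib)$. Since $\ib/\ib^2$ is free of rank $r$ over $R/\ib$, this space has dimension $re$. Let $L \subset K$ be the algebraic closure of the residue field of the point. Lemma \ref{trdeg} gives $\trdeg_k L \leq re$.

The group $\operatorname{Aut}(K/L)$ acts on $R$ through the coefficients. It preserves $\ib$, hence also $\overline{\ib} = \ic$. Its fixed field is $L$, because both fields are algebraically closed. The reduced row echelon basis of $\ic/I$, with respect to a $k$-basis of $A$, therefore has coefficients in $L$. This proves (a).

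For (b), let $\jac \subset R$ be the preimage of the ideal generated by the $c \times c$ minors of $Df(x)$, and let $\idd = \ic\, \jac + I$. As $\ic/I$ is an ideal, Cramer's rule shows that the image in question contains $(\idd/I)^{\oplus c}$. It suffices to prove that $\ell(R/\idd) \leq (\theta+1)^r e$.

Lifting the $x_i$ to $R$ defines a local homomorphism $\varphi \colon \mathcal O \to R$ such that $\ia = \varphi(\nn)R + I$. It sends the minors of $Df$ into $\jac$, and it sends the $f_i$ into $I \subset \jac$. Applying $\varphi$ to equations of integral dependence, we get $\varphi(\nn^\theta) \subset \overline{\jac}$, and hence $\ia^\theta \subset \overline{\jac}$. It follows that
\[
\ia^{\theta+1} \subset \ia\, \overline{\jac} \subset \overline{\ia\, \jac} \subset \overline{\idd}.
\]
Theorem \ref{mult} \emph{(i)} and \emph{(ii)} now give $\ell(R/\idd) \leq e(\idd) \leq (\theta+1)^r e$. This proves (b).

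For (c), let $C \subset A \otimes_k L$ be the $L$-subspace such that $C \otimes_L K = \ic/I$. Let $Y$ be the $L$-scheme of solutions of $f = 0$ in $C^{\oplus N}$. The point $x$ belongs to $Y(K)$, and the tangent space of $Y_K$ at $x$ is the kernel of the map in (b). By Lemma \ref{trdeg},
\[
\trdeg_L L(x) \leq N \big(\ell_0 - \ell(R/\ic)\big) - c\,\ell_0 + c(\theta+1)^r e.
\]
Lech's inequality $\ell(R/\ic) \geq e/r!$ gives (c).

Adding up (a) and (c), we find
\[
\dim Z \leq (N - c)\,\ell_0 - e \left( \frac{N}{r!} - c(\theta+1)^r - r \right) < (N - c)\,\ell_0. \qedhere
\]
\end{proof}

\subsection{Forms with a small singular locus}

\begin{cor}\label{everyform}
Let $f$ be a form of degree $d \geq 2$ in $N$ variables, with $d$ invertible in $k$, and let $X \subset \Aff^N$ be its zero scheme. Let $M$ be the codimension of $X_{\mathrm{sing}}$ in $\Aff^N$. If $M > r!\,(d^r + r)$, then $J_A(X)$ is an integral complete intersection for every $A \in \Art_r$. In characteristic zero, it moreover has rational singularities for every $A \in \Art_{r-1}$.
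\end{cor}

\begin{proof}
Since $M \geq 3$, the form $f$ is irreducible and $X$ is a variety. By Bertini's theorem, we can choose the coordinates so that
\[
g = f(x_1, \dots, x_M, 0, \dots, 0)
\]
defines a smooth hypersurface in $\mathbb P^{M-1}$. By Euler's formula, the partial derivatives of $g$ have no common zero besides the origin. An ideal generated by forms of degree $\theta$ with this property has the $\theta$-th power of the maximal ideal as its integral closure. Hence $d - 1$ is a Jacobian exponent for $g$, and Theorem \ref{isolated} gives $\dim V_A(g) < (M-1)\ell(A)$.

Let $f^\tau = f(x_1, \dots, x_M, \tau x_{M+1}, \dots, \tau x_N)$. For $x \in A^N$, let $\bar x \in k^N$ denote its reduction modulo $\mm_A$. We consider the family of cones
\[
Z_\tau = \left\{ x \in A^N \ \middle|\ f^\tau(x) = 0 \text{ and } \frac{\partial f^\tau}{\partial x_i}(\bar x) = 0 \text{ for } i \leq M \right\}.
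\]
We have $\pi^{-1}(X_{\mathrm{sing}}) \subset Z_1$, and $Z_\tau \simeq Z_1$ for $\tau \neq 0$. As a set, $Z_0$ is $V_A(g) \times A^{N-M}$. Lemma \ref{cones} yields
\[
\dim \pi^{-1}(X_{\mathrm{sing}}) < (M - 1)\,\ell(A) + (N - M)\,\ell(A) = (N-1)\,\ell(A).
\]
The first statement now follows from Lemma \ref{criterion}. The second one follows from \cite{mus01}, as in the proof of Theorem \ref{general}.
\end{proof}

\section{Perspectives}\label{sec-persp}

For $r=1$, the behaviour of the cone over a smooth hypersurface only depends on $d$ and $N$. Our results show that the same holds for all $r$ when $d = 2$. For $r\geq 2$ and $d \geq 3$ invertible in $k$, they show it outside the range $d^r \leq N \leq r!\,(d^r + r)$. Within that range we have only treated very general forms.

\begin{pb}
Let $r\geq 2$ and let $X \subset \Aff^N$ be the cone over an arbitrary smooth hypersurface of degree $d$, with $d^r \leq N$. Is $J_A(X)$ irreducible for every $A \in \Art_r$?
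\end{pb}

The factor $r!$ in Theorem \ref{isolated} comes from using the two inequalities $e(\ic)/r! \leq \ell(R/\ic)$ and $\ell(R/\idd) \leq e(\idd)$ together. The first one is nearly an equality for high powers of the maximal ideal, and the second one is an equality for ideals generated by $r$ elements. A positive answer along these lines would have to exploit the difference between those two regimes.

In characteristic zero, Theorem \ref{general} shows that irreducibility of jets in $r$ variables defines a strictly decreasing sequence of classes of complete intersection singularities, the first of which is that of rational singularities.

\begin{pb}
Describe the class obtained for $r \geq 2$ in terms of invariants of $X$ itself, as \cite{mus01} does for $r=1$.
\end{pb}

\end{document}
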